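\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}{Assumptions}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\hY}{\widehat Y}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\dist}{dist}

\title{Sharp error bounds for the drift-implicit Euler scheme\\ for sandwiched processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

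\begin{abstract}
We determine the accuracy of the drift-implicit Euler scheme for scalar equations with additive noise whose drift explodes at one or two barriers. For a class of drifts that contains the generalized Cox--Ingersoll--Ross and Tsallis--Stariolo--Borland models, the error is controlled linearly by the modulus of continuity of the noise, however weak the explosion. For the general drifts of Di Nunno, Mishura and Yurchenko-Tytarenko, we find the optimal moment condition on the H\"older constant of the noise. For fractional Brownian motion with any Hurst index $H\in(0,1)$ and a drift that is Lipschitz in time, we prove the strong order $\min\{H+\frac12,1\}$ on the grid, with no loss, and give matching lower bounds. For the drift $\kappa y^{-\gamma}$, an order above $H$ holds in every $L^r$ if and only if $\gamma>\frac1H-1$.
\end{abstract}

\noindent\textbf{Keywords:} sandwiched process, singular drift, implicit scheme, optimal rate, fractional Brownian motion\\
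\textbf{MSC 2020:} 60H35; 60H10; 60G22; 65C30

\section*{Introduction}

This paper concerns the \emph{drift-implicit} Euler approximation $\hY$, with mesh $\Delta$, of the scalar equation
\begin{equation}\label{eq:sde}
Y(t)=y_0+\int_0^t b(s,Y(s))\,ds+Z(t),\qquad t\in[0,T].
\end{equation}
The drift tends to $+\infty$ at a lower barrier $\varphi$ and, in the two-sided case, to $-\infty$ at an upper barrier $\psi$. Such \emph{sandwiched} equations were studied in \cite{DMY1}. They include fractional versions of the Cox--Ingersoll--Ross (CIR) and Tsallis--Stariolo--Borland (TSB) models.

Suppose that $Z$ is $\lambda$-H\"older with constant $\Lambda$. Suppose also that, at distance $d$ from a barrier, the drift has size at least of order $d^{-\gamma}$ and continuity constants at most of order $d^{-p}$, where $\theta:=\gamma\lambda+\lambda-1>0$. Di Nunno, Mishura and Yurchenko-Tytarenko \cite[Theorems 2.9 and 3.8]{DMY2} proved that
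\begin{equation}\label{eq:old}
\E\sup_{t\le T}|Y(t)-\hY(t)|^r\le C\Delta^{\lambda r}
\end{equation}
if $\E\Lambda^{2rp/\theta}<\infty$ (two barriers) or $\E\Lambda^{r(1+2p/\theta)}<\infty$ (one barrier). We improve both the hypotheses and the rate.

\begin{itemize}
\item[\textbf{(I)}] For all autonomous drifts, and for all the examples of \cite{DMY2}, the bound \eqref{eq:old} holds as soon as $\E\Lambda^r<\infty$. This condition cannot be weakened. Nothing is required of $\gamma$ or $p$, and the underlying pathwise bound holds for every continuous noise (Theorem \ref{th:universal}).

\item[\textbf{(II)}] Under exactly the assumptions of \cite{DMY2}, the bound \eqref{eq:old} holds if $\E\Lambda^{r\alpha}<\infty$, where $\alpha=1+\frac{p-\gamma}\theta$ for one barrier and $\alpha=\frac1\lambda+\frac{p-\gamma}\theta$ for two. This is less than half of the previous exponent, and it is optimal for all $\lambda,\gamma,p$ (Theorems \ref{th:moment} and \ref{th:sharp}).

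\item[\textbf{(III)}] Let $Z$ be a fractional Brownian motion (fBm) with any $H\in(0,1)$, let $\gamma>\frac1H-1$, and let the drift be locally Lipschitz in time. Then the error on the grid is $O(\Delta^{\min\{H+1/2,1\}})$ in every $L^r$, whereas \eqref{eq:old} gives only orders below $H$. No extra smoothness in space is needed, and a class of Gaussian Volterra noises is covered (Theorem \ref{th:gauss}). The order is sharp (Theorem \ref{th:lower}).

\item[\textbf{(IV)}] The restriction $\gamma>\frac1H-1$ in \textbf{(III)} is necessary (Theorem \ref{th:threshold}).
\end{itemize}

Let us compare these results with other work. For autonomous drifts, the pathwise order $\lambda$ goes back to Marie \cite{Marie}; see also Riedel and Wu \cite{RW}. Their constants depend on the regularity of $b$ along the solution, and the constant in \textbf{(I)} does not. For smoother drifts, order one is known for Brownian noise \cite{Alfonsi,NS} and for $H>\frac12$; see \cite{Hong} for the CIR model and \cite{ZHL} for one-sided Lipschitz drifts. For $H<\frac12$, the orders above $H$ that we know of concern drifts without barriers. Huang and Wang \cite{HW} obtained $2H$ for $H>\frac13$, and $H+\frac12$ for linear drifts. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained $\min\{H+\frac12,1\}-\varepsilon$ for bounded Lipschitz drifts. Moritoki \cite{Moritoki} recently removed the boundedness assumption and, for $H>\frac12$, the $\varepsilon$. Result \textbf{(III)} allows explosive drifts and has no $\varepsilon$ for any $H$.

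Section \ref{sec:prelim} fixes the setting. Section \ref{sec:path} contains the pathwise results \textbf{(I)} and \textbf{(II)}. Gaussian noises are treated in Section \ref{sec:gauss} and lower bounds for fBm in Section \ref{sec:lower}. Section \ref{sec:ex} applies the results to specific models.

\section{Preliminaries and assumptions}\label{sec:prelim}

Let $\varphi\in C([0,T])$. Either $\psi\in C([0,T])$ and $\varphi<\psi$ (\emph{two-sided case}), or $\psi\equiv+\infty$ (\emph{one-sided case}). In the latter case all conditions on $\psi$ are void. Put
\[
\D:=\{(t,y):\ t\in[0,T],\ \varphi(t)<y<\psi(t)\},\qquad d(t,y):=\min\{1,\,y-\varphi(t),\,\psi(t)-y\}.
\]
The first list of assumptions is in force throughout the paper.

\begin{assumption}\label{as:basic}
The noise $Z$ is continuous, $Z(0)=0$, and $y_0\in(\varphi(0),\psi(0))$ is deterministic. The drift $b:\D\to\R$ is continuous. Uniformly in $t$, it tends to $+\infty$ as $y-\varphi(t)\to0$ and to $-\infty$ as $\psi(t)-y\to0$. For some $c\ge0$,
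\begin{equation}\label{eq:osl}
b(t,y)-b(t,x)\le c(y-x),\qquad x\le y.
\end{equation}
\end{assumption}

For $N>cT$, let $\Delta=T/N$ and $t_k=k\Delta$. Denote by $\underline t$ and $\bar t$ the nearest grid points with $\underline t\le t\le\bar t$. The scheme is
\begin{equation}\label{eq:scheme}
\hY_0=y_0,\qquad \hY_{k+1}=\hY_k+\Delta\, b(t_{k+1},\hY_{k+1})+Z(t_{k+1})-Z(t_k).
\end{equation}
It is well defined because $y\mapsto y-\Delta b(t,y)$ is an increasing bijection of $(\varphi(t),\psi(t))$ onto $\R$. We extend it to $[0,T]$ in two ways:
\[
\hY(t):=\hY_k\ \text{ if }\underline t=t_k,\qquad \tY(t):=y_0+\int_0^t b(\bar s,\hY(\bar s))\,ds+Z(t).
\]
The two extensions agree on the grid. We write $e_k:=Y(t_k)-\hY_k$ and $E_N:=\max_k|e_k|$.

The second list is imposed only where stated.

\begin{assumption}\label{as:S}
For some $\lambda\in(0,1)$, $\beta\in[\lambda,1]$, $p>1$ and $c_1,c_2,y_*,\gamma>0$:
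\begin{itemize}
\item[\textbf{(S1)}] $\varphi$ and $\psi$ are $\lambda$-H\"older, and the H\"older seminorm $\Lambda:=[Z]_\lambda$ is a.s.\ finite;
\item[\textbf{(S2)}] $|b(t,y)-b(s,x)|\le c_1\min\{d(t,y),d(s,x)\}^{-p}\,(|y-x|+|t-s|^\beta)$ on $\D$;
\item[\textbf{(S3)}] $b(t,y)\ge c_2(y-\varphi(t))^{-\gamma}$ if $y-\varphi(t)\le y_*$, and $b(t,y)\le-c_2(\psi(t)-y)^{-\gamma}$ if $\psi(t)-y\le y_*$, where $\theta:=\gamma\lambda+\lambda-1>0$;
\item[\textbf{(S4)}] $\partial_yb$ exists and is continuous on $\D$.
\end{itemize}
\end{assumption}

With $\beta=\lambda$, the two lists together are the hypotheses of \cite{DMY2}. Note that \textbf{(S2)} and \textbf{(S3)} force $p\ge\gamma+1$. We use the following known bounds from \cite{DMY1} and \cite[Theorem 1.1, Lemmas 2.4 and 3.3]{DMY2}.

\begin{theorem}\label{th:known}
Under Assumptions \ref{as:S}, equation \eqref{eq:sde} has a unique solution with graph in $\D$. There is a deterministic $C$ such that, for all $t$, $N$ and $k$,
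\[
|Y(t)|\le C(1+\Lambda),\qquad d(t,Y(t))^{-1}+d(t_k,\hY_k)^{-1}\le C(1+\Lambda)^{1/\theta}.
\]
\end{theorem}

Without \textbf{(S3)} the barriers may be reached, so we allow a reflection term, as in \cite{Cepa,MR}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:sde} is a continuous $Y$ with the following properties. First, $Y(0)=y_0$, $(t,Y(t))\in\D$ for a.e.\ $t$, and $\int_0^T|b(t,Y(t))|dt<\infty$. Second, the function
\[
L(t):=Y(t)-y_0-\int_0^tb(s,Y(s))\,ds-Z(t)
\]
is nonincreasing on every interval where $Y>\varphi$ and nondecreasing on every interval where $Y<\psi$.
\end{definition}

If $Y$ avoids the barriers, then $L\equiv0$ and this is the usual notion of solution.

\begin{notation}
The letter $C$ stands for deterministic constants independent of $N$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We put $\omega_Z(\Delta):=\sup_{|t-s|\le\Delta}|Z(t)-Z(s)|$ and $\Gamma:=\sup_{N>cT}(1-cT/N)^{-N}<\infty$.
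\end{notation}

\section{The approximation scheme for continuous and H\"older noises}\label{sec:path}

We begin with a stability lemma. It is a discrete version of the Lipschitz property of the solution map observed in \cite{Marie}.

\begin{lemma}\label{lem:stab}
Let $(x_k)$ and $(x_k')$ solve \eqref{eq:scheme} with $Z(t_k)$ replaced by $z_k$ and $z_k'$ respectively, where $z_0=z_0'=0$. Then $\max_k|x_k-x_k'|\le2\Gamma\max_k|z_k-z_k'|$.
\end{lemma}

\begin{proof}
Put $\eta=\max_k|z_k-z_k'|$, $f_k=x_k-x_k'-(z_k-z_k')$ and $v_k=\max\{|f_k|,\eta\}+\eta$. Then $|x_k-x_k'|\le v_k$. If $|f_{k+1}|>\eta$, then $x_{k+1}-x_{k+1}'$ has the sign of $f_{k+1}$, and \eqref{eq:osl} gives $|f_{k+1}|\le|f_k|+c\Delta v_{k+1}$. Otherwise $v_{k+1}\le v_k$. In both cases $(1-c\Delta)v_{k+1}\le v_k$. Since $v_0=2\eta$, the claim follows.
\end{proof}

Next we extend \eqref{eq:osl} to different times. Given $K\ge0$, $\beta\in(0,1]$ and $g:\D\to[0,\infty)$, consider the following condition.
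\begin{itemize}
\item[\textbf{(M)}] The barriers are $\beta$-H\"older with constant $K$. For all $(t,y),(s,x)\in\D$ with $y-x\ge K|t-s|^\beta$,
\[
b(t,y)-b(s,x)\le c(y-x)+|t-s|^\beta\min\{g(t,y),g(s,x)\}.
\]
\end{itemize}
If $b$, $\varphi$ and $\psi$ do not depend on time, then \textbf{(M)} holds with $K=0$, $\beta=1$ and $g\equiv0$.

The idea of the next lemma is to regard the discretization as a perturbation of the \emph{argument} of the drift. This avoids any use of the spatial regularity of $b$.

\begin{lemma}\label{lem:key}
Assume \textbf{(M)} and put $G:=\Delta\sum_{k=1}^Ng(t_k,\hY_k)$. Then every solution $Y$ satisfies
\[
\sup_{t\le T}|Y(t)-\hY(t)|\le C\big(\omega_Z(\Delta)+(1+G)\Delta^\beta\big),
\]
where $C$ depends only on $c$, $K$, $T$ and $|b(0,y_0)|$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_Z(\Delta)$, $u_k=\Delta b(t_k,\hY_k)$ and $v_k=\max\{|u_k|,\omega+K\Delta^\beta\}+\omega$. Suppose that $|u_{k+1}|>\omega+K\Delta^\beta$. By \eqref{eq:scheme}, the increment $\hY_{k+1}-\hY_k$ has the sign of $u_{k+1}$, and its modulus lies between $K\Delta^\beta$ and $v_{k+1}$. Hence \textbf{(M)} gives
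\[
|u_{k+1}|\le|u_k|+c\Delta v_{k+1}+\Delta^{1+\beta}g(t_{k+1},\hY_{k+1}).
\]
In the opposite case $v_{k+1}\le v_k$. So $(1-c\Delta)v_{k+1}\le v_k+\Delta^{1+\beta}g(t_{k+1},\hY_{k+1})$ always, and
\[
\max_kv_k\le V_N:=\Gamma(v_0+\Delta^\beta G)\le C\big(\omega+(1+G)\Delta^\beta\big).
\]
In particular,
\begin{equation}\label{eq:V}
|\tY(t)-\hY(\bar t)|\le V_N,\qquad|\tY(t)-\hY(t)|\le V_N.
\end{equation}

Let $e=Y-\tY$ and $\eta=V_N+K\Delta^\beta$. Suppose that $e(t)>\eta$, and let $\sigma$ be the last time before $t$ with $e(\sigma)=\eta$. For $s\in[\sigma,t]$ we have $Y(s)-\hY(\bar s)\ge K\Delta^\beta$. Thus $Y(s)>\varphi(\bar s)+K\Delta^\beta\ge\varphi(s)$, and $L$ is nonincreasing on $[\sigma,t]$. Condition \textbf{(M)} applies to the points $(s,Y(s))$ and $(\bar s,\hY(\bar s))$ for a.e.\ such $s$, and yields
\[
e(t')\le\eta+\Delta^\beta G+c\int_\sigma^{t'}(e(s)+V_N)\,ds,\qquad t'\in[\sigma,t].
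\]
By Gronwall's inequality, $e(t)\le(\eta+\Delta^\beta G+cTV_N)\exp(cT)$. The bound for $-e$ is symmetric, and \eqref{eq:V} completes the proof.
\end{proof}

\begin{theorem}\label{th:universal}
Assume \textbf{(M)} with $g\equiv K$.
\begin{itemize}
\item[1)] For every continuous $Z$, equation \eqref{eq:sde} has a unique solution, and
\[
\sup_{t\le T}|Y(t)-\hY(t)|\le C\big(\omega_Z(\Delta)+\Delta^\beta\big),
\]
where $C$ depends only on $c$, $K$, $T$ and $|b(0,y_0)|$.
\item[2)] In particular, if $\lambda\le\beta$, $r\ge1$ and $\E[Z]_\lambda^r<\infty$, then \eqref{eq:old} holds.
\end{itemize}
\end{theorem}

\begin{proof}
The error bound, and hence uniqueness, follow from Lemma \ref{lem:key}. It remains to construct a solution.

For $N\le N'$, let $e$ be the difference of the corresponding processes $\tY$. By \eqref{eq:V} and \textbf{(M)},
\[
\tfrac{d}{dt}|e|\le c(|e|+V_N+V_{N'})+K(T/N)^\beta\quad\text{a.e. on }\ \{|e|>V_N+V_{N'}+K(T/N)^\beta\}.
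\]
Since $V_N\to0$, the processes $\tY$ converge uniformly to a continuous $Y$. By \eqref{eq:V}, so does $t\mapsto\hY(\bar t)$, and $\varphi\le Y\le\psi$.

Suppose that $Y<\psi$ on $[s,t]$. For large $N$, the functions $b(\bar u,\hY(\bar u))$ are uniformly bounded below on $[s,t]$. They converge to $b(u,Y(u))$ if $Y(u)>\varphi(u)$, and to $+\infty$ otherwise. By Fatou's lemma, $Y>\varphi$ a.e.\ on $[s,t]$ and
\[
\int_s^tb(u,Y(u))\,du\le Y(t)-Y(s)-(Z(t)-Z(s)).
\]
The symmetric statement holds where $Y>\varphi$. Finitely many intervals of these two kinds cover $[0,T]$, so $Y$ satisfies Definition \ref{def:sol}.
\end{proof}

\begin{remark}
The moment condition in 2) cannot be weakened for any drift. Indeed, let $Z(t)=\Lambda t^\lambda$ with $\lambda<1$ and $\Lambda\ge0$. Then $Y(t)=y_0+\Lambda t^\lambda+O(t)$ as $t\to0$, so $\liminf_N\Delta^{-\lambda}\sup|Y-\hY|\ge\Lambda$. By Fatou's lemma, \eqref{eq:old} implies $\E\Lambda^r<\infty$.
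\end{remark}

Assumptions \ref{as:S} allow the drift to oscillate strongly in time near the barriers, and then $g$ need not be bounded. To treat this case, put
\[
\alpha:=m+\frac{p-\gamma}{\theta},\qquad m:=\begin{cases}1&\text{in the one-sided case},\\ 1/\lambda&\text{in the two-sided case}.\end{cases}
\]

\begin{lemma}\label{lem:occ}
Let Assumptions \ref{as:S} hold and put $d_k:=d(t_k,\hY_k)$. Then $\Delta\sum_{k=1}^Nd_k^{-\gamma}\le C(1+\Lambda)^m$.
\end{lemma}

\begin{proof}
\emph{One-sided case.} The sequence $y_0+\varphi(t_k)-\varphi(0)$ solves \eqref{eq:scheme} for a deterministic noise that is bounded uniformly in $N$. Hence $|\hY_k|\le C(1+\Lambda)$ by Lemma \ref{lem:stab}. By \textbf{(S2)} and \textbf{(S3)}, $c_2d(t,y)^{-\gamma}\le b(t,y)+C(1+|y|)$. The claim follows because $\Delta\sum_{k=1}^Nb(t_k,\hY_k)=\hY_N-y_0-Z(T)$.

\emph{Two-sided case.} Let $a=\min\{1,y_*,\frac14\min(\psi-\varphi)\}$. Call an index $k\ge1$ \emph{low} if $\hY_k\le\varphi(t_k)+a$, \emph{high} if $\hY_k\ge\psi(t_k)-a$, and \emph{central} otherwise. At central indices, $|b|$ and $d_k^{-\gamma}$ are bounded. A \emph{crossing} is a pair $i<j$, one low and one high, with only central indices between them.

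If $i$ is low and $j$ is high, then $b(t_j,\hY_j)<0$, and therefore
\[
2a-C(t_j-t_i)^\lambda\le\hY_j-\hY_i\le C(t_j-t_i)+\Lambda(t_j-t_i)^\lambda.
\]
The other case is symmetric. So each crossing lasts at least $C^{-1}(1+\Lambda)^{-1/\lambda}$.

Cut $\{1,\dots,N\}$ just before the final index of each crossing. This produces $n\le C(1+\Lambda)^{1/\lambda}$ blocks, none of which contains both low and high indices. On a block $\{i+1,\dots,j\}$, assumption \textbf{(S3)} gives
\[
c_2\Delta\sum_{k=i+1}^jd_k^{-\gamma}\le C+\Big|\Delta\sum_{k=i+1}^jb(t_k,\hY_k)\Big|\le C+\Lambda(t_j-t_i)^\lambda .
\]
By H\"older's inequality, the sum over all blocks is at most $Cn+\Lambda n^{1-\lambda}T^\lambda\le C(1+\Lambda)^{1/\lambda}$.
\end{proof}

\begin{theorem}\label{th:moment}
Under Assumptions \ref{as:S},
\[
\sup_{t\le T}|Y(t)-\hY(t)|\le C(1+\Lambda)^\alpha\Delta^\lambda\quad\text{a.s.}
\]
In particular, \eqref{eq:old} holds whenever $\E\Lambda^{r\alpha}<\infty$.
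\end{theorem}

\begin{proof}
We check \textbf{(M)} with exponent $\lambda$, with $K$ a H\"older constant of the barriers, and with $g=Cd^{-p}$. Let $\Phi$ be the increasing affine map of $(\varphi(t),\psi(t))$ onto $(\varphi(s),\psi(s))$, taken to be a translation in the one-sided case. It moves points by at most $K|t-s|^\lambda$ and changes $d$ by a bounded factor.

If $y-x\ge K|t-s|^\lambda$, then $\Phi(y)\ge x$. By \textbf{(S2)} and \eqref{eq:osl},
\[
b(t,y)\le b(s,\Phi(y))+Cd(t,y)^{-p}|t-s|^\lambda\le b(s,x)+c(y-x)+Cd(t,y)^{-p}|t-s|^\lambda .
\]
Using $\Phi^{-1}(x)\le y$ instead gives the same bound with $d(s,x)$. This proves \textbf{(M)}.

By Theorem \ref{th:known} and Lemma \ref{lem:occ},
\[
G\le C\max_kd_k^{\gamma-p}\cdot\Delta\sum_{k=1}^Nd_k^{-\gamma}\le C(1+\Lambda)^\alpha,
\]
and Lemma \ref{lem:key} applies.
\end{proof}

The exponent $\alpha$ cannot be lowered.

\begin{theorem}\label{th:sharp}
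Let $\lambda\in(0,1)$, $\gamma>\frac1\lambda-1$, $p\ge\gamma+1$ and $T=1$. In each of the one-sided and two-sided cases, there is a drift satisfying Assumptions \ref{as:basic} and \ref{as:S}, with $\beta=\lambda$, that has the following property. For all $r\ge1$ and $0<q<r\alpha$, there is a noise such that
\[
\E\Lambda^q<\infty\qquad\text{and}\qquad\sup_N\Delta^{-\lambda r}\,\E|Y(1)-\hY(1)|^r=\infty .
\]
\end{theorem}

\begin{proof}
Take $\varphi\equiv0$, $y_0=1$, and $\psi\equiv\infty$ or $\psi\equiv2$. We construct paths that stay for a long time at a small level $\varepsilon_j$. At that level we add to the drift an oscillation that vanishes on the grid. Constants $C$ do not depend on $j$.

\emph{Step 1: an autonomous drift.} Choose $1=\varepsilon_0>\varepsilon_1>\dots$ with $\varepsilon_j\le\varepsilon_{j-1}/4$ such that $A_j:=\varepsilon_j^{-\theta}$ satisfies
\[
A_j\ge3^j,\qquad A_j^{1/j}\ge\exp(\varepsilon_{j-1}^{-\gamma-1}).
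\]
Divide $[\varepsilon_j,\varepsilon_{j-1}]$ into equal cells of length $\delta_j\le\varepsilon_j$, to be chosen in Step 2. Define $b_0$ on $(0,1]$ by
\[
b_0(1)=0,\qquad b_0'(x)=-x^{-\gamma-1}\sin^2\big(\pi(x-\varepsilon_j)/\delta_j\big),\quad x\in[\varepsilon_j,\varepsilon_{j-1}].
\]
For $x>1$, put $b_0(x)=0$ in the one-sided case and $b_0(x)=-b_0(2-x)$ in the two-sided case. Then $b_0\in C^1$ and $0\le b_0(x)\le x^{-\gamma}/\gamma$ on $(0,1]$. Integrating cell by cell gives $b_0(x)\ge C^{-1}x^{-\gamma}$ on $(0,\frac14]$, whatever the $\delta_j$ are.

\emph{Step 2: the paths.} Fix $j$ and write $\varepsilon=\varepsilon_j$, $A=A_j$, $\delta=\delta_j$ and $\tau=\varepsilon^{1+\gamma}$, so that $A\tau^\lambda=\varepsilon$. Let $\ell=1$ in the one-sided case and $\ell=1/\lfloor A^{1/\lambda}/3\rfloor$ in the two-sided case. Then $A(\ell/3)^\lambda\ge1$ and $\tau<\ell/3$.

Let $\mathcal C$ be the symmetric Cantor set spanning $[\ell/3,2\ell/3]$ with ratio $2^{-1/\lambda}$. Counting its construction intervals shows that, for every interval $J$ and every $u>0$,
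\begin{equation}\label{eq:cantor}
|\{t\in J:\dist(t,\mathcal C)\le u\}|\le C|J|^\lambda u^{1-\lambda},\qquad|\{t:\dist(t,\mathcal C)\le\tau\}|\ge C^{-1}\ell^\lambda\tau^{1-\lambda}.
\end{equation}
On $[0,\ell]$, put $w(t)=\min\{1,A(\tau\vee\dist(t,\mathcal C))^\lambda\}$. This function is Lipschitz, $w(0)=w(\ell)=1$, $w\ge\varepsilon$ and $[w]_\lambda\le A$. By \eqref{eq:cantor} and $\theta>0$, for intervals $J\subset[0,\ell]$,
\begin{equation}\label{eq:wint}
\int_Jw^{-\gamma}dt\le|J|+CA^{-\gamma}|J|^\lambda\sum_{i\ge0}(2^i\tau)^{-\theta}\le CA|J|^\lambda .
\end{equation}

We now modify $w$ so that it spends little time where $b_0'$ is large. Let $S$ be the identity on $[\varepsilon_{j-1},1]$. On each cell $[a,a+\delta]$, let $S$ equal $a$ up to the point $a+\delta-\delta^{2-\lambda}$ and then rise linearly to $a+\delta$. Then $w/2\le S(w)\le w$. Also $|S(w)-w|\le\delta$, and $S$ has Lipschitz constant $\delta^{\lambda-1}$. By interpolation, $[S(w)-w]_\lambda=O(\delta^{(1-\lambda)^2})$ as $\delta\to0$ with $j$ fixed.

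The rising parts of the cells have total length at most $\delta^{1-\lambda}$. The function $w$ has finitely many monotone pieces, and $|w'|\ge A\lambda$ a.e.\ on $\{\varepsilon<w<1\}$. So the time that $w$ spends in the rising parts tends to $0$ with $\delta$.

Let $y_j=S(w)$ on $[0,\ell]$, and extend it to $[0,1]$ by $y_j(t+\ell)=2-y_j(t)$. Since $b_0'$ vanishes at the endpoints of the cells, we can fix $\delta_j$ so small that
\begin{equation}\label{eq:damp}
[y_j]_\lambda\le CA_j,\qquad\int_0^1|b_0'(y_j(t))|\,dt\le\varepsilon_{j-1}^{-\gamma-1}+1 .
\end{equation}
In the two-sided case, the integral of $b_0(y_j)$ over any interval of length $2\ell$ is zero. Hence \eqref{eq:wint} and \eqref{eq:cantor} give, in both cases,
\begin{equation}\label{eq:time}
\Big[\int_0^\cdot b_0(y_j(t))\,dt\Big]_\lambda\le CA_j,\qquad
\varepsilon_j^{-p}\,|\{y_j=\varepsilon_j\}|\ge C^{-1}\varepsilon_j^{-p}(\tau/\ell)^{1-\lambda}\ge C^{-1}A_j^\alpha .
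\end{equation}
In the last step we used $(1+\gamma)(1-\lambda)=\gamma-\theta$.

\emph{Step 3: the oscillations.} Take a smooth $\chi:\R\to[0,1]$ supported in $(\frac12,2)$ with $\chi(1)=1$. For integers $N_j$ with $N_j^{-\lambda}\le\varepsilon_j^{p+1}$, set
\[
f_j(t,x)=\varepsilon_j^{-p}N_j^{-\lambda}\sin^2(\pi N_jt)\,\chi(x/\varepsilon_j),\qquad b^{(j)}=b_0+\sum_{1\le i<j}f_i,\qquad b=b_0+\sum_{i\ge1}f_i .
\]
The $f_j$ have disjoint supports, $0\le f_j\le1$, $|\partial_xf_j|\le\sup|\chi'|$ and $[f_j(\cdot,x)]_\lambda\le Cx^{-p}$. So $b$ satisfies Assumptions \ref{as:basic} and \ref{as:S}. Put
\[
z_j(t):=y_j(t)-1-\int_0^tb^{(j)}(s,y_j(s))\,ds.
\]
By \eqref{eq:damp} and \eqref{eq:time}, $[z_j]_\lambda\le CA_j$.

We choose the $N_j$ inductively. Neither $b^{(j)}$ nor $z_j$ depends on $N_j$, so we may let $N=N_j\to\infty$ with these fixed. The function $s\mapsto b^{(j)}(s,y_j(s))$ is Lipschitz, so its Riemann sums have error $O(1/N)$. By Lemma \ref{lem:stab}, the scheme for $(b^{(j)},z_j)$ is within $O(1/N)$ of $y_j$ on the grid. For large $N$ it therefore stays above $\varepsilon_j/2$. As $f_j$ vanishes on the grid, it is then also the scheme for $(b,z_j)$.

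Let $Y$ be the solution for $(b^{(j)}+f_j,z_j)$. By \eqref{eq:osl} and Gronwall's inequality, $Y-y_j=O(N^{-\lambda})$ uniformly. So for large $N$ it is also the solution for $(b,z_j)$. Variation of constants and the Riemann--Lebesgue lemma give
\[
N^\lambda\big(Y(1)-y_j(1)\big)\longrightarrow\frac{\varepsilon_j^{-p}}2\int_0^1\exp\Big(\int_s^1\partial_xb^{(j)}(u,y_j(u))\,du\Big)\chi\Big(\frac{y_j(s)}{\varepsilon_j}\Big)ds .
\]
By \eqref{eq:damp}, \eqref{eq:time} and the choice of $A_j$, this limit is at least $C^{-1}A_j^{\alpha-1/j}$. Fix $N_j$ so large that, for the noise $z_j$ and $N=N_j$,
\[
|Y(1)-\hY(1)|\ge C^{-1}A_j^{\alpha-1/j}N_j^{-\lambda}.
\]

Finally, let $Z=z_j$ with probability proportional to $j^{-2}A_j^{-q}$. Then $\E\Lambda^q<\infty$. For $N=N_j$, on the other hand,
\[
\Delta^{-\lambda r}\E|Y(1)-\hY(1)|^r\ge C^{-1}j^{-2}A_j^{r\alpha-q-r/j}\to\infty.\qedhere
\]
\end{proof}

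\section{Gaussian case}\label{sec:gauss}

For Gaussian noises the local errors largely cancel. Let $W$ be a two-sided Brownian motion, and let $\F_t$ be generated by its increments up to time $t$.

\begin{assumption}\label{as:G}
The noise has the form $Z(t)=\int_{-\infty}^t\mathcal K(t,u)\,dW(u)$ with a deterministic kernel. Put $\mu_s(t)=\E[Z(t)|\F_s]$ and $\sigma_s(t)=\|Z(t)-\mu_s(t)\|_2$. For some $H\in(0,1)$:
\begin{itemize}
\item[\textbf{(G1)}] $\|Z(t)-Z(s)\|_2\le C|t-s|^H$;
\item[\textbf{(G2)}] if $0\le s<t\le t'\le T$ and $t'-t\le t-s$, then $\sigma_s(t)>0$ and
\[
\|\mu_s(t')-\mu_s(t)\|_2+|\sigma_s(t')-\sigma_s(t)|\le C\,\frac{t'-t}{t-s}\,\sigma_s(t).
\]
\end{itemize}
\end{assumption}

Fractional and multifractional Brownian motions satisfy these conditions (Example \ref{ex:noise}). By \textbf{(G1)}, $\sigma_s(t)\le C(t-s)^H$, and $[Z]_\lambda$ has moments of all orders for $\lambda<H$. Set
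\[
\rho_N:=\Delta^{\min\{H+1/2,\,1\}}\ \text{ if }H\ne\tfrac12,\qquad\rho_N:=\Delta(1+\log N)\ \text{ if }H=\tfrac12 .
\]

The next lemma conditions on a shifted past. This idea comes from stochastic sewing \cite{Le,Ger} and its use for quadrature errors \cite{BDG,Moritoki}. Here we sum over the scales directly, which avoids the $\varepsilon$-loss.

\begin{lemma}\label{lem:quad}
Let Assumptions \ref{as:G} hold, $q\ge2$, $M\ge1$ and $\lambda>0$. Let $X(t)=y_0+\int_0^ta(u)du$, where $a$ is continuous and adapted, $|a|\le M$ and $\|a(t)-a(s)\|_{2q}\le M|t-s|^\lambda$. Let $f:[0,T]\times\R\to\R$ be continuous and $L_f$-Lipschitz in space. Put
\[
R(t):=\int_0^t\big[f(u,X(u)+Z(u))-f(u,X(u)+Z(\bar u))\big]du.
\]
Then $\|R(t)-R(s)\|_q\le CL_fM\rho_N|t-s|^H$, where $C$ does not depend on $f$, $a$ or $M$.
\end{lemma}

\begin{proof}
We may take $L_f=1$.

\emph{Step 1: a martingale bound.} Suppose that $V(u)$ is $\F_{u+\ell}$-measurable, $\E[V(u)|\F_{(u-4\ell)^+}]=0$ and $\|V(u)\|_q\le v$. Then, for every interval $J$,
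\begin{equation}\label{eq:mart}
\Big\|\int_JV(u)\,du\Big\|_q\le Cv\min\big\{|J|,\sqrt{\ell|J|}\big\}.
\end{equation}
For $|J|\le\ell$ this is Minkowski's inequality. Otherwise, consider the integrals over $J\cap[i\ell,(i+1)\ell]$. Along each residue class of $i$ modulo $6$ they are martingale differences, and Burkholder's inequality applies.

\emph{Step 2: conditional expectations.} Put
\[
F(u,x)=f(u,x+Z(u))-f(u,x+Z(\bar u)),\qquad\Phi_s(u,x)=\E[F(u,x)|\F_s].
\]
For $s<u$, $\Phi_s(u,x)$ is the integral of $f(u,x+\cdot)$ against the difference of the normal laws $\mathcal N(\mu_s(u),\sigma_s(u)^2)$ and $\mathcal N(\mu_s(\bar u),\sigma_s(\bar u)^2)$. Let $D=|\mu_s(\bar u)-\mu_s(u)|+|\sigma_s(\bar u)-\sigma_s(u)|$. These laws are within $D$ in the Wasserstein distance and within $CD/\sigma_s(u)$ in total variation. Apply the first bound to $f$ and the second to $\partial_xf$. By \textbf{(G2)}, for $u-s\ge\Delta$,
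\begin{equation}\label{eq:Phi}
\big\|\sup_x|\Phi_s(u,x)|\big\|_{2q}\le C\Delta(u-s)^{H-1},\qquad\big\|\sup_x|\partial_x\Phi_s(u,x)|\big\|_{2q}\le\frac{C\Delta}{u-s}.
\end{equation}

\emph{Step 3: decomposition into scales.} Let $X^s(u)=X(s)+(u-s)a(s)$. This variable is $\F_s$-measurable, and $\|X(u)-X^s(u)\|_{2q}\le M(u-s)^{1+\lambda}$. For $j\ge0$, set
\[
\ell_j=2^j\Delta,\qquad s_j=s_j(u)=\ell_j\big(\lfloor u/\ell_j\rfloor-1\big)^+,\qquad F_j(u)=\Phi_{s_j}(u,X^{s_j}(u)).
\]
If $u<2\ell_j$, then $s_j=s_{j+1}=0$. Otherwise $\ell_j\le u-s_j\le u-s_{j+1}\le4\ell_j$. Thus
\[
F(u,X(u))=\big[F(u,X(u))-F_0(u)\big]+\sum_{j:\,\ell_j\le T}\big[F_j(u)-F_{j+1}(u)\big]+\Phi_0(u,X^0(u)).
\]

Write $F_j-F_{j+1}=U_j+V_j$, where
\[
U_j(u)=F_j(u)-\Phi_{s_j}(u,X^{s_{j+1}}(u)),\qquad V_j(u)=\Phi_{s_j}(u,X^{s_{j+1}}(u))-F_{j+1}(u).
\]
By \eqref{eq:Phi}, $\|U_j(u)\|_q\le CM\Delta\ell_j^\lambda$ and $\|V_j(u)\|_q\le C\Delta\ell_j^{H-1}$. Moreover $\E[V_j(u)|\F_{s_{j+1}}]=0$, so \eqref{eq:mart} applies to $V_j$ with $\ell=\ell_j$.

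The first bracket splits in the same way. The part $F(u,X(u))-F(u,X^{s_0}(u))$ is bounded by $CM\Delta$. The part $F(u,X^{s_0}(u))-F_0(u)$ satisfies the conditions of Step 1 with $\ell=\Delta$ and $v=C\Delta^H$. The last term satisfies $\|\Phi_0(u,X^0(u))\|_q\le C\Delta u^{H-1}$, by \eqref{eq:Phi} for $u\ge\Delta$ and by \textbf{(G1)} for $u<\Delta$.

Adding these bounds, we obtain for $J=[s,t]$
\[
\|R(t)-R(s)\|_q\le CM\Delta|J|^H+C\Delta\sum_{j:\,\ell_j\le T}\ell_j^{H-1}\min\big\{|J|,\sqrt{\ell_j|J|}\big\}.
\]
For $H\le\frac12$, the last term is at most $C\Delta|J|^{1/2}\sum_j\ell_j^{H-1/2}\le C\rho_N|J|^H$. For $H>\frac12$, splitting the sum at $\ell_j=|J|$ bounds it by $C\Delta|J|^H$.
\end{proof}

\begin{lemma}\label{lem:quad2}
In the setting of Lemma \ref{lem:quad}, let $q>1/H$ and $U=X+Z$. Assume that $|f(t,y)-f(s,x)|\le L_f(|y-x|+|t-s|^\beta)$. Then
\[
\Big\|\max_k\Big|\int_0^{t_k}\big[f(u,U(u))-f(\bar u,U(\bar u))\big]du\Big|\,\Big\|_q\le CL_fM(\Delta^\beta+\rho_N).
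\]
If $Z=W$, then $\rho_N$ may be replaced by $\Delta$.
\end{lemma}

\begin{proof}
Take $L_f=1$. The integral differs from $R(t_k)$ by at most $T(\Delta^\beta+M\Delta)$. So the first claim follows from Lemma \ref{lem:quad} and Kolmogorov's criterion.

Now let $Z=W$. At a cost of $T\Delta^\beta$ we replace $f(u,\cdot)$ by $f(\bar u,\cdot)$. By mollification we may assume that $\partial_x^2f$ is continuous and bounded. Put $h(v,x)=(v-\underline v)\,\partial_xf(\bar v,x)$, so that $|h|\le\Delta$. Integration by parts on each cell and It\^o's formula give
\[
\int_0^{t_k}\big[f(\bar u,U(\bar u))-f(\bar u,U(u))\big]du=\int_0^{t_k}h(v,U(v))\,dU(v)+\tfrac12I(t_k),
\]
where $I(t):=\int_0^t\partial_xh(v,U(v))\,dv$. By the Burkholder--Davis--Gundy inequality, the first term on the right contributes at most $CM\Delta$.

For the second term we use Davie's inequality \cite[Proposition 2.1]{Davie}. It states that, for Borel $g$ with $|g|\le1$, every $x$ and every $q<\infty$,
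\[
\Big\|\int_0^1[g(v,W(v)+x)-g(v,W(v))]\,dv\Big\|_q\le C_q|x|.
\]
Divide by $|x|$, let $x\to0$ and rescale time. This shows that $\|I(t)-I(s)\|_{2q}\le C\Delta\sqrt{t-s}$ under any measure for which $U-U(s)$ is a Brownian motion on $[s,t]$ independent of $\F_s$.

If $t-s\le M^{-2}$, Girsanov's theorem provides such a measure $\widetilde\PP$ with $\widetilde\E(d\PP/d\widetilde\PP)^2\le e$. By the Cauchy--Schwarz inequality, $\|I(t)-I(s)\|_q\le C\Delta\sqrt{t-s}$ under $\PP$. Dividing a general interval into $\lceil M^2T\rceil$ equal parts gives $\|I(t)-I(s)\|_q\le CM\Delta\sqrt{t-s}$. Kolmogorov's criterion finishes the proof.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:gauss}
Let Assumptions \ref{as:S} and \ref{as:G} hold with $\lambda<H$, and let $r\ge1$.
\begin{itemize}
\item[1)] We have
\[
\Big\|\sup_{t\le T}|Y(t)-\tY(t)|\Big\|_r+\Big\|\sup_{t\le T}\big|Y(t)-\hY(t)-(Z(t)-Z(\underline t))\big|\Big\|_r\le C(\Delta^\beta+\rho_N).
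\]
If $Z=W$, then $\rho_N$ may be replaced by $\Delta$.
\item[2)] In particular, if $Z$ is an fBm with any $H\in(0,1)$ and $\beta\ge\min\{H+\frac12,1\}$, then
\[
\Big\|\max_k|Y(t_k)-\hY(t_k)|\Big\|_r\le C\Delta^{\min\{H+1/2,\,1\}}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{eq:Q}
Q(t):=\int_0^t\big[b(u,Y(u))-b(\bar u,Y(\bar u))\big]du .
\end{equation}
The values $Y(t_k)$ solve \eqref{eq:scheme} with noise $Z+Q$. By Lemma \ref{lem:stab}, $E_N\le2\Gamma\max_k|Q(t_k)|$.

Let $n\ge1$. By Theorem \ref{th:known}, on the event $\{\Lambda\le n\}$ the graph of $Y$ lies in
\[
\D_n=\{(t,y)\in\D:\ d(t,y)\ge C^{-1}n^{-1/\theta},\ |y|\le Cn\}.
\]
Put $M_n=Cn^{1+p/\theta}$. By \textbf{(S2)}, on $\D_n$ the drift is bounded by $M_n$ and is $M_n$-Lipschitz for the metric $|y-x|+|t-s|^\beta$. McShane's extension followed by truncation gives a function $b_n$ on $[0,T]\times\R$ that equals $b$ on $\D_n$ and has the same two properties.

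Let $Y_n$ solve \eqref{eq:sde} with drift $b_n$. It is adapted, and by uniqueness $Y_n=Y$ on $\{\Lambda\le n\}$. Lemma \ref{lem:quad2} applies, for a large $q\ge2r$, with $f=b_n$, $a(t)=b_n(t,Y_n(t))$, $L_f=M_n$ and $M=CM_n^2$. Splitting according to the events $\{n-1\le\Lambda<n\}$ and using the Cauchy--Schwarz inequality, we get
\[
\|E_N\|_r\le C(\Delta^\beta+\rho_N)\sum_{n\ge1}M_n^3\,\PP(\Lambda\ge n-1)^{1/(2r)} .
\]
The series converges because $\Lambda$ has moments of all orders.

Finally, both suprema in 1) are at most $E_N+2\Delta\sup_u|b(u,Y(u))|\le E_N+C\Delta(1+\Lambda)^{1+p/\theta}$.
\end{proof}

\begin{remark}
Between grid points, $\tY$ uses the path of $Z$, while the step function $\hY$ does not. In the situation of 2), part 1) identifies the leading term of $Y(t)-\hY(t)$ as the interpolation error $Z(t)-Z(\underline t)$ of the noise. The order in \eqref{eq:old} is thus limited only by the interpolation.
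\end{remark}

\section{Lower bounds for fractional Brownian noise}\label{sec:lower}

In this section $Z$ is an fBm, and we use the following standard facts. Its law has full support in the space of continuous paths starting at $0$. If $h\in C_c^\infty(\R)$ and $h(0)=0$, the spectral representation of fBm shows that $h|_{[0,T]}$ lies in the Cameron--Martin space $\mathcal H$, with
\begin{equation}\label{eq:CM}
\|h\|_{\mathcal H}^2\le C\int_\R|\hat h(\xi)|^2|\xi|^{2H+1}d\xi,
\end{equation}
where $\hat h$ is the Fourier transform. For a Borel set $B$ of paths,
\begin{equation}\label{eq:shift}
\PP(Z+h\in B)=\E\big[\mathbf 1_B(Z)\exp\big(\xi_h-\tfrac12\|h\|_{\mathcal H}^2\big)\big],
\end{equation}
where $\xi_h\sim\mathcal N(0,\|h\|_{\mathcal H}^2)$ is a measurable linear functional of $Z$.

\begin{theorem}\label{th:lower}
Let Assumptions \ref{as:S} hold with $\lambda<H$. There is $c_0>0$ such that the following hold for all large $N$.
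\begin{itemize}
\item[1)] For every measurable $\Psi:\R^N\to\R$,
\[
\PP\big(|Y(T)-\Psi(Z(t_1),\dots,Z(t_N))|\ge c_0\Delta^{H+1/2}\big)\ge c_0 .
\]
\item[2)] If $H>\frac12$, $\beta=1$ and $\partial_yb(0,y_0)\ne0$, then $\PP(E_N\ge c_0\Delta)\ge c_0$.
\end{itemize}
\end{theorem}

For $H\le\frac12$, therefore, no method based on the same values of the noise has a better order than that of Theorem \ref{th:gauss}, 2).

\begin{proof}
1) Write $Y^z$ for the solution with $\lambda$-H\"older noise $z$. By Lemma \ref{lem:stab} and Theorem \ref{th:moment}, the map $z\mapsto Y^z$ is Lipschitz for the uniform norm.

For $\zeta\in C_c^\infty(0,T)$, let $h_N(t)=\Delta^{H+1/2}\zeta(t)\sin^2(\pi t/\Delta)$. This function vanishes on the grid, and $\sup_N\|h_N\|_{\mathcal H}<\infty$ by \eqref{eq:CM}. The difference $D=Y^{Z+h_N}-Y^Z-h_N$ satisfies $D'=a_N(D+h_N)$, where $a_N\to a:=\partial_yb(\cdot,Y(\cdot))$ uniformly. Hence, almost surely,
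\begin{equation}\label{eq:J}
\Delta^{-H-1/2}\big(Y^{Z+h_N}(T)-Y^Z(T)\big)\longrightarrow J_\zeta:=\frac12\int_0^Ta(s)\exp\Big(\int_s^Ta(u)du\Big)\zeta(s)\,ds .
\end{equation}

Since $b$ explodes, $\partial_yb(s,x)\ne0$ at some $(s,x)\in\D$ with $0<s<T$. A $\lambda$-H\"older path in $\D$ through $(0,y_0)$ and $(s,x)$ is the solution for some noise. By full support and continuity of $z\mapsto Y^z$, we get $\PP(a(s)\ne0)>0$. Hence $\PP(J_\zeta\ne0)>0$ for some $\zeta$ from a countable dense family. Fix this $\zeta$, and fix $\eta>0$ with $\PP(|J_\zeta|>2\eta)>2\eta$.

Let $B$ be the set of paths $z$ with $|Y^z(T)-\Psi(z(t_1),\dots,z(t_N))|\ge\eta\Delta^{H+1/2}$. The function $\Psi$ takes the same value for $Z$ and $Z+h_N$. So \eqref{eq:J}, \eqref{eq:shift} and the Cauchy--Schwarz inequality give, for large $N$ and every $\Psi$,
\[
\eta\le\PP(Z\in B)+\PP(Z+h_N\in B)\le C\,\PP(Z\in B)^{1/2}.
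\]

2) Let $a_0=\partial_yb(0,y_0)$. Fix a rectangle $[0,t_*]\times[y_0-t_*,y_0+t_*]\subset\D$, and compose $b$ with the projection onto it. Let $X+Z$ be the solution for this bounded Lipschitz drift. It equals $Y$ until $Y$ leaves the rectangle, and $X$ satisfies the hypotheses of Lemma \ref{lem:quad} with a fixed $M$.

Given $\eta>0$, take a smaller rectangle $\mathcal R$ of the same form on which $|\partial_yb-a_0|\le\eta$. Let $f$ be the function $b(t,y)-a_0y$ composed with the projection onto $\mathcal R$. For small $\tau$, with probability at least $0.9$, the graph of $Y$ over $[0,\tau]$ lies in $\mathcal R$. On this event, for a grid point $t\in[\tau/2,\tau]$, the quantity \eqref{eq:Q} satisfies
\[
|Q(t)-a_0\xi-R(t)|\le C\Delta t,\qquad\xi:=\int_0^t(Z(u)-Z(\bar u))\,du=-\int_0^t(v-\underline v)\,dZ(v).
\]
By Lemma \ref{lem:quad}, $\|R(t)\|_2\le C\eta\Delta t^H$. These constants do not depend on $\eta$ or $\tau$. The variable $\xi$ is centered Gaussian, with variance
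\[
H(2H-1)\int_0^t\!\!\int_0^t(v-\underline v)(w-\underline w)|v-w|^{2H-2}dv\,dw\ge\tfrac14H(2H-1)\Delta^2t^{2H}.
\]
Choosing first $\eta$ and then $\tau$ small, we obtain $\PP(|Q(t)|\ge C^{-1}\Delta)\ge\frac12$ for all large $N$.

On the other hand, $Q(t_k)=e_k-\Delta\sum_{i=1}^k[b(t_i,Y(t_i))-b(t_i,\hY_i)]$. By \textbf{(S2)} and Theorem \ref{th:known}, $|Q(t)|\le C(1+\Lambda)^{p/\theta}E_N$, and the claim follows.
\end{proof}

We turn to weak explosions. For the rest of this section, $\varphi\equiv0$, $\psi\equiv\infty$ and $b(y)=\kappa y^{-\gamma}$ with $\kappa,\gamma>0$. The solution is the one given by Theorem \ref{th:universal}. The next lemma says that the scheme misses a sharp minimum of the noise inside a cell.

\begin{lemma}\label{lem:cusp}
Let $0<\eta\le1/(1+\gamma)$. There is $A>1$, independent of $N$, with the following property. Suppose that $\tau\in(0,T)$ is at distance at least $\Delta/4$ from the grid, and that
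\begin{equation}\label{eq:cusp}
Z(\tau)\le-A,\qquad Z(s)-Z(\tau)\ge A|s-\tau|^\eta\quad\text{for all }s\in[0,T]\text{ with }|s-\tau|\ge\Delta/4 .
\end{equation}
Then $E_N\ge\frac14(\Delta/4)^\eta$.
\end{lemma}

\begin{proof}
Let $t_k<\tau<t_{k+1}$ and $\delta=(\Delta/4)^\eta$. The function $X=Y-Z$ is nondecreasing. Put $P(t)=-Z(\tau)-(\tau-t)^\eta$. For large $A$, we have $X(0)<P(0)$.

Suppose that $X$ first meets $P$ at a time $t\le t_k$. Then $Y(t)\ge(A-1)(\tau-t)^\eta>0$. Since $\eta(1+\gamma)\le1$, for large $A$ this gives
\[
X'(t)\le\kappa(A-1)^{-\gamma}(\tau-t)^{-\gamma\eta}<\eta(\tau-t)^{\eta-1}=P'(t),
\]
which is impossible. So $X(t_k)\le-Z(\tau)-\delta$.

Also $X(t_{k+1})\ge X(\tau)\ge-Z(\tau)$. Hence $X(t_{k+1})-X(t_k)\ge\delta$ and $Y(t_{k+1})\ge A\delta$. If $|e_{k+1}|>\delta$, we are done. Otherwise $\hY_{k+1}\ge(A-1)\delta$. As $\Delta\le C\delta^{1+\gamma}$, we then have $\Delta b(\hY_{k+1})\le\delta/2$ for large $A$, and so $e_{k+1}-e_k\ge\delta/2$.
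\end{proof}

\begin{theorem}\label{th:threshold}
Let $b(y)=\kappa y^{-\gamma}$ and $H\in(0,1)$.
\begin{itemize}
\item[1)] For all $\gamma>0$ and $r\ge1$, $\ \|\sup_t|Y(t)-\hY(t)|\|_r\le C\Delta^H\sqrt{1+\log N}$.
\item[2)] If $\gamma>\frac1H-1$, then $\|E_N\|_r$ is of exact order $\Delta^{\min\{H+1/2,1\}}$ for every $r\ge1$.
\item[3)] If $\gamma<\frac1H-1$, then $\limsup_N\Delta^{-\eta}\|E_N\|_1=\infty$ for every $\eta>H$.
\item[4)] If $\gamma=\frac1H-1$, there is $\nu<\infty$ such that $\|E_N\|_r\ge\frac1{16}\Delta^HN^{-\nu/r}$ for all $r\ge1$ and $N\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
Item 1) follows from Theorem \ref{th:universal} and the standard moment bound for the modulus of continuity of fBm. Item 2) follows from Theorems \ref{th:gauss} and \ref{th:lower}.

3) It suffices to show that the upper limit is positive for each $\eta\in(H,1/(1+\gamma))$. Let $\tau$ be the first minimum point of $Z$ on $[0,T]$. We first show that $Z$ has a cusp at $\tau$.

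Fix $\eta'\in(H,\eta)$ and a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[0,1]$ and is supported in $[-1,2]$. For $\ell=2^{-n}$ and $1\le k\le T/\ell$, put
\[
I_k=[k\ell,(k+1)\ell),\qquad\chi_k(s)=\chi(s/\ell-k),\qquad\delta=\ell^{\eta'},\qquad M=\ell^{-(\eta'-H)/2}.
\]
For $i\ge0$, let $B_{k,i}$ be the set of paths for which $\tau\in I_k$ and
\[
i\delta\le\min\big\{Z(s)-Z(\tau):\ s\in[0,T]\setminus((k-1)\ell,(k+2)\ell)\big\}<(i+1)\delta .
\]
These sets are disjoint. If $\tau\in I_k$, subtracting $i\delta\chi_k$ from the path leaves $\tau$ unchanged and raises the displayed minimum by $i\delta$. So this shift maps $B_{k,0}$ into $B_{k,i}$.

For $i\le M$, \eqref{eq:CM} gives $\|i\delta\chi_k\|_{\mathcal H}\le CM\delta\ell^{-H}=C/M$. Split \eqref{eq:shift} according to whether $\xi_h\le1$, and use the Gaussian tail bound. For small $\ell$ this yields
\[
\PP(Z\in B_{k,0})\le\PP(Z-i\delta\chi_k\in B_{k,i})\le e\,\PP(Z\in B_{k,i})+\ell^2 .
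\]
Averaging over $0\le i\le M$ and summing over $k$, we get $\sum_k\PP(Z\in B_{k,0})\le e/M+T\ell$. This bound is summable in $n$. By the Borel--Cantelli lemma, a.s.\ on $\{\tau>0\}$ and for all large $n$, we have $Z(s)-Z(\tau)\ge\ell^{\eta'}$ whenever $|s-\tau|\ge2\ell$. Consequently, with $A$ from Lemma \ref{lem:cusp},
\begin{equation}\label{eq:local}
Z(s)-Z(\tau)\ge A|s-\tau|^\eta
\end{equation}
for all $s$ in a random neighbourhood of $\tau$.

By full support, $\PP(0<\tau<T)>0$. So there are deterministic $\ell$ and $k\ge1$ such that, with positive probability, $\tau\in I_k\cap(0,T)$ and \eqref{eq:local} holds for $|s-\tau|\le2\ell$. Subtract $A(1+T^\eta)\chi_k$ from such a path. The new path has the same $\tau$, satisfies \eqref{eq:local} on all of $[0,T]$, and has $Z(\tau)\le-A$. By \eqref{eq:shift}, the event
\[
\Omega_0=\{0<\tau<T,\ Z(\tau)\le-A,\ \eqref{eq:local}\text{ holds on }[0,T]\}
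\]
has positive probability.

For every $x\in(0,1)$, the set of $N$ with $\dist(Nx,\mathbb Z)\ge\frac14$ has positive density. This follows from periodicity if $x$ is rational and from equidistribution otherwise. Taking Ces\`aro means, we obtain
\[
\limsup_N\PP\big(\Omega_0\cap\{\dist(N\tau/T,\mathbb Z)\ge\tfrac14\}\big)>0.
\]
Lemma \ref{lem:cusp} now gives 3).

4) Let $\tau\in[T/3,2T/3]$ be the midpoint of a cell, and put $\ell_j=2^j\Delta/4$. Let $B$ be the set of paths $z$ such that $|z(s)-z(\tau)|\le A_0|s-\tau|^H$ whenever $|s-\tau|\ge\Delta/4$.

By self-similarity and stationarity of increments, we can choose $A_0$ so that this constraint holds with probability at least $\frac12$ on each range $\ell_j\le|s-\tau|\le2\ell_j$. There are at most $\log_2(8N)$ such ranges. By the Gaussian correlation inequality \cite{Royen}, closed symmetric convex sets are positively correlated under a centered Gaussian law. Hence $\PP(Z\in B)\ge1/(8N)$.

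Take a smooth $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and put
\[
h(s)=-A_1\sum_{j\ge0:\ \ell_j\le T/3}\ell_j^H\,\chi\big((s-\tau)/\ell_j\big).
\]
Then $h(0)=0$, and $h(s)-h(\tau)\ge A_1(|s-\tau|/6)^H$ for $s\in[0,T]$ with $|s-\tau|\ge\Delta/4$. So for a large $A_1$ independent of $N$, every path in $B+h$ satisfies \eqref{eq:cusp} with $\eta=H$. The first inequality in \eqref{eq:cusp} comes from taking $s=0$.

Moreover,
\[
|\hat h(\xi)|\le C\sum_{j\ge0:\ \ell_j\le T/3}\ell_j^{H+1}(1+\ell_j|\xi|)^{-4}\le C(1+\Delta|\xi|)^{-1}(1+|\xi|)^{-H-1},
\]
so $\|h\|_{\mathcal H}^2\le C\log N$ by \eqref{eq:CM}. Since $B$ is symmetric, \eqref{eq:shift} gives
\[
\PP(Z\in B+h)\ge\exp(-\tfrac12\|h\|_{\mathcal H}^2)\,\PP(Z\in B)\ge N^{-\nu}
\]
for some $\nu$. Lemma \ref{lem:cusp} completes the proof.
\end{proof}

\begin{remark}
Two questions are left open. At $\gamma=\frac1H-1$, item 4) excludes an order above $H$ that is valid for all $r$, but we do not determine the order for a fixed $r$. We also do not know whether the logarithm in Theorem \ref{th:gauss} is needed for non-Brownian noises with $H=\frac12$.
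\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Fractional and multifractional noises]\label{ex:noise}
Let $\mathsf h\in C^1([0,T];(0,1))$, $H=\min\mathsf h$ and
\[
\mathcal K(t,u)=(t-u)_+^{\mathsf h(t)-1/2}-(-u)_+^{\mathsf h(t)-1/2}.
\]
This kernel defines the moving-average multifractional Brownian motion. For constant $\mathsf h$ it defines a multiple of fBm. The derivative of the kernel with respect to the Hurst parameter is bounded in $L^2(du)$, which gives \textbf{(G1)}. Further, $\sigma_s(t)=(t-s)^{\mathsf h(t)}/\sqrt{2\mathsf h(t)}$, and
\[
|\partial_t\log\sigma_s(t)|\le\frac C{t-s},\qquad\|\partial_t\mathcal K(t,\cdot)\|_{L^2(-\infty,s)}\le C(t-s)^{\mathsf h(t)-1}\le\frac{C\sigma_s(t)}{t-s}.
\]
Integrating over $[t,t']$ gives \textbf{(G2)}.
\end{example}

\begin{example}[Generalized CIR and TSB models]\label{ex:models}
Let the barriers be $\beta$-H\"older, let $\kappa_1,\kappa_2,\gamma>0$ and $\kappa_3\in\R$, and let
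\[
b(t,y)=\frac{\kappa_1}{(y-\varphi(t))^\gamma}-\frac{\kappa_2}{(\psi(t)-y)^\gamma}-\kappa_3y .
\]
The second term is omitted in the one-sided case. This family contains all the examples of \cite{DMY2}.

Let $K$ be a H\"older constant of the barriers. If $y-x\ge K|t-s|^\beta$, then $y-\varphi(t)\ge x-\varphi(s)$ and $\psi(t)-y\le\psi(s)-x$. So \textbf{(M)} holds with $c=|\kappa_3|$ and any constant $g\ge0$, and Theorem \ref{th:universal} applies for every $\gamma>0$.

For the CIR drift ($\gamma=1$, $p=2$) with $\lambda=0.6$, the condition of \cite{DMY2} is $\E\Lambda^{21r}<\infty$, and ours is $\E\Lambda^r<\infty$. The range $\lambda\le\frac12$, which \cite{DMY2} excludes for the CIR and TSB drifts, is now covered as well.
\end{example}

\begin{example}[A sandwich with multifractional noise]
In Example \ref{ex:models}, take the parameters of \cite[Example 4.3]{DMY2}: $\gamma=4$, $\varphi(t)=\sin10t$, $\psi=\varphi+2$ and $T=1$. Let $Z$ be the noise of Example \ref{ex:noise} with $\mathsf h(t)=\frac12+\frac15\sin2\pi t$. Then $H=0.3$, and Assumptions \ref{as:S} hold with $p=5$, $\beta=1$ and any $\lambda\in(0.2,0.3)$. The bound \eqref{eq:old} gives orders below $0.3$. Theorem \ref{th:gauss} shows that the same scheme has order at least $0.8$ on the grid.
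\end{example}

\end{document}
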